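# A Tarski theorem for the simply typed λ-calculus, and the contextual metric on higher-order programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a real-valued term of the simply typed λ-calculus with semialgebraic primitives, conditionals included. Let its free variables range over all set-theoretic functionals of their types. We prove that its set of values is semialgebraic and computable, and that every value is attained on polynomial programs. There is no bound on the order of the types. It follows that the set-theoretic model is fully abstract and that contextual equivalence is decidable.

We apply this to the question of Dal Lago, Hoshino and Pistone whether some class of program metrics has a least and a greatest member with computational meaning. We give a class in which the least (axiomatic) and the greatest (contextual) metric coincide. We also show that differential logical relations give exactly the contextual distance whenever inputs and their tolerances are programs, and that this distance is computable. Apart from computability, all results hold for any o-minimal primitives.

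## 1. Introduction

### 1.1 Setting

Types are built from $\mathsf R$ by $\to$. Terms are simply typed λ-terms with a numeral for each real and with primitives $\alpha:\mathbb R^k\to\mathbb R$ from a set $\mathbb F$. This is the calculus of [DHP26]. We omit products, which currying removes.

Put $|\mathsf R|=\mathbb R$, and let $|A\to B|$ be the set of all functions $|A|\to|B|$. A *program* is a closed term, or its denotation. It is *polynomial* if its only primitives are $+$ and $\times$.

Throughout, $\mathcal R$ is an o-minimal expansion of the real field, and *definable* means first-order definable in $\mathcal R$ with parameters. We assume that **$\mathbb F$ consists of definable functions and contains $+,\times,\max$**. So $\mathbb F$ may contain the $0/1$-valued tests $[x\le y]$ and $[x=y]$, the exponential, and sine on a bounded interval [DM94].

The *effective case* is that of the plain real field, where the primitives and numerals of the input are given by formulas with rational coefficients.

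### 1.2 Previous results

Differential logical relations [DGY19] measure the distance between two programs by a function from inputs and input errors to output errors. The paper [DHP26] studies a denotational such relation $\rho$ and a relation $\delta$ that tests programs only on programs. It places them in a poset of "differential prelogical relations" and proves three facts:

- the poset has a least element, given by an equational theory;
- $\delta$ is maximal;
- there need not be a greatest element, because $\rho$ and $\delta$ can disagree.

The authors take this to suggest that there is no natural contextual metric. They ask for a class of metrics having a greatest and a least member with computational meaning. They also note that their fundamental lemma only approximates distances. For linear languages, least and greatest metrics were known [DHP23].

Computing a distance exactly means finding the range of a term whose variables have higher types. The closest results known to us are these.

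- Real variables are handled by Tarski's theorem [T51]. First-order function variables reduce to that case by Ackermann's method [A54].
- For pure terms, equality in the set-theoretic model is βη-equality, and inequality has finite witnesses [F75, S82].
- Provability from βη and algebraic equations reduces to algebraic provability [B88]. This does not capture validity once tests are present. For example, $[x=y]\,(fx-fy)=0$ is valid but fails over the product algebra $\mathbb R^2$.
- Brown and Smolka [BS10] decide two quantifier-free fragments of higher-order logic without arithmetic. One has tests but no λ. The other has λ but no tests.
- Higher-order symbolic execution gives a relatively complete search for counterexample programs [NV15], but not a decision procedure.

We know of no earlier decidability or full abstraction theorem for this model that covers λ-abstraction, tests and arithmetic at all types.

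### 1.3 New results

**Theorem A (range theorem).** *Let $\vec t$ be a tuple of terms of type $\mathsf R$, with free variables $\vec r$ of type $\mathsf R$ and $\vec x$ of arbitrary types. The set*
$$\{(\vec r,\vec y)\ :\ \vec t(\vec r,\vec x)=\vec y\text{ for some set-theoretic }\vec x\}$$
*is definable. At each of its points, $\vec x$ can be chosen to consist of polynomial programs. In the effective case a defining formula is computable from $\vec t$.*

Apply this to $t\vec x-s\vec x$. Programs with different denotations are then distinguished by polynomial arguments. So the set-theoretic model is fully abstract, and in the effective case contextual equivalence is decidable at every type.

Next we define the class of metrics. A *formula* is a Boolean combination of inequalities $u\le v$ between terms of type $\mathsf R$, with free variables of any type. It is *valid* if it holds for all set-theoretic values of its variables. It is *first-order* if its terms contain only real variables, numerals and primitives. A *theory* is a set of formulas closed under four rules.

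- **(Conv)** Infer $u=v$ when $u,v$ are βη-equal.
- **(Arith)** Infer $\psi$ from $\varphi_1,\dots,\varphi_n$ when $\bigwedge_i\varphi_i\to\psi$ is a substitution instance of a valid first-order formula.
- **(Ext)** From $\varphi\to t\vec w=s\vec w$ infer $\varphi\to ut=us$, where $\vec w$ are distinct variables not free in $\varphi,t,s$.
- **(Subst)** From $\varphi$ infer $\varphi[t/x]$.

A theory is *consistent* if it omits $1\le0$. For programs $t,s:A$, a possibly open term $C:A\to\mathsf R$, and a consistent theory $M$, put
$$d_M(t,s)(C)=\inf\{c:(|Ct-Cs|\le c)\in M\},\qquad d_{\rm ctx}(t,s)(C)=\sup_{C'}|C't-C's|,$$
where $C'$ ranges over the closed instances of $C$. Pointwise in $C$, these are reflexive and symmetric and satisfy the triangle inequality. So they are quantale-valued pseudometrics.

**Theorem B (least equals greatest).** *There is exactly one consistent theory. It is both the set of derivable formulas and the set of valid formulas, and its metric is $d_{\rm ctx}$. In the effective case it is decidable and $d_{\rm ctx}$ is computable.*

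Finally, for programs $p,e:A$, define the *tube* with centre $p$ and tolerance $e$ by
$$\mathsf T(p,e)=\{y\in|A| : |p\vec u-y\vec u|\le|e\vec u|\text{ for all }\vec u\}.$$
Section 8 recalls $\rho$ and $\delta$. It shows that the tube is the $\rho$-ball about $p$ of a canonical radius $a^\rho_{p,e}$, and that the programs in the tube form the $\delta$-ball of a canonical radius $a^\delta_{p,e}$.

**Theorem C (exact differential distances).** *Let $t,s:A_1\to\dots\to A_k\to\mathsf R$ and $p_i,e_i:A_i$ be programs. Put $\Delta(\vec y)=\max(|t\vec p-s\vec y|,\,|t\vec p-t\vec y|)$. The following elements of $[0,\infty]$ are equal:*

1. *the denotational distance $\rho(t,s)(p_1,a^\rho_{p_1,e_1})\cdots(p_k,a^\rho_{p_k,e_k})$;*
2. *the same expression with $\delta$ in place of $\rho$;*
3. *the contextual distance, that is, the supremum of $\Delta$ over programs in the tubes;*
4. *the least derivable bound for $\Delta$ on the tubes (made precise in Section 8).*

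*This value is a definable function of the numerals in $t,s,\vec p,\vec e$. In the effective case it is an algebraic number or $\infty$, and it is computable.*

Taking $t=s$ gives exact self-distances. Theorems B and C do not contradict the negative result of [DHP26]. That result concerns a different class, in which errors are arbitrary monotone functions. Here errors are described by programs.

### 1.4 The difficulty and the method

Consider the term $F(\lambda x.\,[F(\lambda y.[y\le x])=0])$, and let $F$ be the indicator of the constant function $1$. The outer argument is then the constant $1$. On any finite set of sample points it agrees with the inner argument arising at the largest sample point. So one cannot obtain a finite witness by sampling a given $F$: separating two arguments creates new arguments to separate.

We first reduce all types to a single functional variable (Section 2). We then rewrite its arguments into normal forms, no two of which can be forced equal by finitely much information (Sections 3 and 4). Last, we show that arbitrary values can be prescribed on finitely many normal forms (Section 5). A counting argument ends the regress: sampling creates polynomially many new arguments but leaves exponentially many possible patterns of samples.

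## 2. Reduction to one functional

For Theorem B we also need nonstandard models. Let $\mathcal R^*$ be an elementary extension of $\mathcal R$. A *small model over $\mathcal R^*$* is an extensional Henkin model $H$ of the calculus in which $H_{\mathsf R}\subseteq\mathcal R^*$, numerals and primitives are interpreted as in $\mathcal R^*$, and every $H_A$ has size at most $2^{\aleph_0}$.

Definable sets are Borel, so there are only $2^{\aleph_0}$ terms. Hence every finite tuple in the set-theoretic model lies in a small submodel over $\mathcal R$. To obtain one, close the tuple under all term operations and under a choice of arguments distinguishing unequal functions.

Let $\Phi$ be a variable of type $(\mathsf R^m\to\mathsf R)\to\mathsf R$, with $\mathsf R^m\to\mathsf R$ curried, and let $Z=\mathbb R^m$. *Simple terms* are built from real variables and numerals by definable functions and by the operation $u\mapsto\Phi(\lambda z_1\dots z_m.\,u)$. A functional $\Phi$ is *polynomial* if $\Phi(f)$ is a polynomial in the values of $f$ at finitely many fixed points.

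The next lemma is in the tradition of Statman's type reductions [S80]. Its proof uses a logical relation as in [F75].

**Lemma 1.** *From $\vec t(\vec r,\vec x)$ one can construct $m$ and simple terms $\vec u(\vec r,\vec\nu,\Phi)$, with $\vec\nu$ real variables, such that:*

*(a) for all reals $\vec\nu$ and polynomial $\Phi$, there are polynomial programs $\vec x$ with $\vec t(\vec r,\vec x)=\vec u(\vec r,\vec\nu,\Phi)$;*

*(b) for all $\vec r,\vec x$ in a small model over $\mathcal R^*$, there are $\vec\nu$ and $\Phi$ over $\mathcal R^*$ satisfying the same equation.*

*Proof.* Take a finite set of types that contains those of $\vec x$ and is closed under passing to argument types. Number its members, and let $m$ exceed all their arities.

Define terms $E_A:\mathsf R\to A$ by induction on $A$. Put $E_{\mathsf R}\nu=\nu$. For $A=A_1\to\dots\to A_k\to\mathsf R$ with $k\ge1$, put $E_A\,\nu\,x_1\cdots x_k=\Phi(f)$, where
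$$f(j,\mu_1,\dots,\mu_{m-1})=\begin{cases}x_j\,(E\mu_1)\cdots(E\mu_{k_j})&\text{if } j\in\{1,\dots,k\},\\ \nu&\text{if } j=0,\\ \text{the number of }A&\text{otherwise.}\end{cases}$$
Here $k_j$ is the arity of $A_j$, and each $E$ is taken at the appropriate type.

Substitute $E\nu_i$ for the $i$-th variable of $\vec x$ in $\vec t$, and let $\vec u$ be the long normal form. Its only free variable of function type is $\Phi$, so it consists of simple terms.

(a) A polynomial $\Phi$ reads $f$ at finitely many fixed points, and at each of them the case distinction can be resolved in advance. By induction on $A$, every $E_A\nu$ is therefore a polynomial program.

(b) Since $\mathbb R\subseteq H_{\mathsf R}$, there are surjections $n_A:H_{\mathsf R}\to H_A$, with $n_{\mathsf R}$ the identity. For $\nu,\vec y$ in $H$, define $g_{A,\nu,\vec y}:H_{\mathsf R}^m\to H_{\mathsf R}$ by the formula for $f$, with $n$ in place of $E$ and $y_j$ in place of $x_j$. This function determines $A$ and $\nu$. By extensionality it also determines $\vec y$. So we may put $\Phi(f)=n_A(\nu)\,\vec y$ when $f$ restricts to $g_{A,\nu,\vec y}$, and $\Phi(f)=0$ when $f$ restricts to no such function.

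Let $\sim$ be the logical relation between the full hierarchy over $\mathcal R^*$ and $H$ that is the identity on $H_{\mathsf R}$. We show $E_A\nu\sim n_A(\nu)$ by induction on $A$. If $x_j\sim y_j$ for all $j$, the induction hypothesis shows that $f$ restricts to $g_{A,\nu,\vec y}$. Hence $E_A\,\nu\,\vec x=n_A(\nu)\,\vec y$, as required.

Now choose preimages $\vec\nu$ of the given tuple under the maps $n_A$, and apply the fundamental lemma of logical relations. ∎

## 3. Profiles

Let $B$ be a definable set, whose elements we call *atoms*. Let $\ell:B\to\mathbb N$ be a bounded definable function, the *rank*. An *oracle* is any function $\beta:B\to\mathbb R$. A *condition* is a partial function $\sigma:B\rightharpoonup\mathbb R$ with finite domain.

A decision tree of depth $q$ adaptively queries at most $q$ values of an oracle and returns an output. A family of trees is *definable* if it has a definable index set and bounded depth, and the next query or the output is a definable function of the index and the previous answers. Running one such family after another gives another such family.

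A *profile* is a map $P:\mathbb R^B\to\mathbb R^Z$ whose coordinates $\beta\mapsto P(\beta)(z)$ are computed by trees of a common finite depth. A family of profiles is definable if these trees form a definable family, with $z$ as part of the index. Profiles form a vector space.

For a condition $\sigma$, let $P^\sigma(\beta)$ be the value of $P$ on $\beta$ overwritten by $\sigma$. Definable families are closed under sums, differences, and such restrictions with $|\sigma|$ bounded.

A *monomial* is a condition $c$ with nonzero values. Write $c^0$ for its extension by zero, and put
$$\widehat P(c)=\sum_{c'\subseteq c}(-1)^{|c|-|c'|}P(c'^{\,0})\in\mathbb R^Z .$$
We say that $c$ *occurs* in $P$ if $\widehat P(c)\ne0$.

**Lemma 2.**

*(a) If $P$ has depth $q$, only monomials of size at most $q$ occur in it.*

*(b) $\widehat P$ determines $P$. The profile $P$ depends exactly on the atoms that belong to occurring monomials.*

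*(c) $\widehat{P^\sigma}(c)=0$ if the domains of $c$ and $\sigma$ meet. Otherwise $\widehat{P^\sigma}(c)=\sum_e\widehat P(c\cup e)$, summed over the monomials $e\subseteq\sigma$.*

*Proof.* (a) This is the usual degree bound for decision trees [NS94]. As a function of the indicator vector of $c'\subseteq c$, the number $P(c'^{\,0})(z)$ is computed by a Boolean-query tree of depth $q$. Summing over leaves expresses it as a multilinear polynomial of degree at most $q$. Its coefficient of degree $|c|$ is $\widehat P(c)(z)$.

(b) Möbius inversion gives
$$P(c^0)=\sum_{c'\subseteq c}\widehat P(c').\tag{1}$$
Every oracle agrees with some $c^0$ on any given finite set, and each computation is finite. So (1) determines $P$. It also shows that $P$ ignores the atoms outside occurring monomials. Conversely, suppose changing the value at $b$ alone never changes $P$. Then the terms of $\widehat P(c)$ cancel in pairs whenever $b\in\operatorname{dom}c$.

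(c) Expand $P^\sigma(c^0)$ by (1) for $P$, and use uniqueness of Möbius inversion. ∎

The *weight* of a monomial is the vector that counts its atoms of each rank. Order weights lexicographically, highest rank first. Adding atoms strictly increases the weight. The weight of a profile is the largest weight of an occurring monomial, and the zero profile has weight $-\infty$.

A profile is *$w$-pinned* if it has weight at most $w$ and some finite $Y\subseteq B$ meets the domain of every occurring monomial of weight $w$. We then say that $Y$ *pins* it. The $w$-pinned profiles form a subspace. A nonzero profile of weight $w$ is *spread* if it is not $w$-pinned. In particular, nonzero constant profiles are spread.

**Lemma 3.**

*(a) If $P$ is $w$-pinned by $Y$ and $\operatorname{dom}\sigma=Y$, then $P^\sigma$ has weight less than $w$.*

*(b) If $P$ is spread of weight $w$, then every $P^\sigma$ has weight $w$. Moreover $P+Q$ is spread whenever $Q$ has weight less than $w$.*

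*Proof.* Let $P$ have weight at most $w$, and let $c$ have weight at least $w$. By Lemma 2(c), $\widehat{P^\sigma}(c)$ equals $\widehat P(c)$ if $c$ avoids $\operatorname{dom}\sigma$, and is zero otherwise. This gives both statements about $P^\sigma$. Adding $Q$ changes no coefficient of weight at least $w$. ∎

We use four standard facts about o-minimal structures [vdD98, Chapters 3, 4, 6]:

- countable definable sets are finite;
- the finite sets in a definable family have bounded size;
- $\dim(\overline U\setminus U)<\dim U$ for nonempty definable $U$;
- definable equivalence relations have definable sets of representatives.

**Lemma 4.** *Fix a weight $w$ and a definable family of profiles $(P_i)$. The set of $i$ for which $P_i$ is $w$-pinned is definable. There is a definable family of sets $Y_i$ of bounded finite size such that $Y_i$ pins $P_i$ for all these $i$.*

*Proof.* By Lemma 2(a), the coefficients and the weight of $P_i$ are definable in $i$. Monomials of weight $w$ have a fixed size $d$. Let $E_i\subseteq B^d$ consist of the tuples listing the domain of such a monomial occurring in $P_i$. Say that a set of atoms *hits* $E\subseteq B^d$ if it contains an entry of every tuple of $E$.

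For definable $E$, let $Y(E)$ be the set of atoms $b$ such that, for some $j$, the set $\{e\in E:e_j=b\}$ has nonempty interior relative to $E$. For fixed $j$ these interiors are disjoint. So $Y(E)$ is countable and definable, hence finite. Let $E'$ consist of the tuples of $E$ with no entry in $Y(E)$.

Suppose $E$ is nonempty and is hit by a finite set. Then $E$ is a finite union of relatively closed sets $\{e_j=b\}$. The union $U$ of their relative interiors is therefore dense in $E$. Thus $E'\subseteq\overline U\setminus U$, and $\dim E'<\dim E$.

Iterate this operation $d\dim B+1$ times starting from $E_i$, and let $Y_i$ be the union of the sets $Y(\cdot)$ obtained. These sets are finite and uniformly definable, so they have bounded size. Some finite set hits $E_i$ if and only if $Y_i$ does, and the latter condition is definable. ∎

## 4. Normal forms

A *free system* consists of $B$ and $\ell$ as above, with a definable family of profiles $(P_b)_{b\in B}$ over $B$, such that:

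- **(F1)** $\ell(b)$ is the least $n$ such that $P_b$ depends only on atoms of rank less than $n$;
- **(F2)** some $P_b$ is zero, and $P_b-P_{b'}$ is spread whenever $b\ne b'$.

We may assume that the trees for $P_b$ query only atoms of rank less than $\ell(b)$, by answering other queries with $0$. One atom with the zero profile is a free system.

A functional $\Phi:\mathbb R^Z\to\mathbb R$ determines an oracle by recursion on rank:
$$\beta_\Phi(b)=\Phi\big(P_b(\beta_\Phi)\big).$$
So an atom stands for a call of $\Phi$, and its profile describes the argument of that call. An *extension* of a free system adds atoms and keeps the old ranks and profiles. It does not change $\beta_\Phi$ on old atoms.

**Lemma 5 (normalization).** *Let $(Q_i)$ be a definable family of profiles over a free system $B$. There are a free extension $B'$ and a definable family of trees $\kappa_i:\mathbb R^B\to B'$ such that*
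$$Q_i(\beta)=P_{\kappa_i(\beta)}(\beta)\quad\text{for all }i,\beta .\tag{2}$$
*The new profiles depend only on atoms of $B$.*

*Proof.* Let $\mathcal N=(P_b)_{b\in B}$, and let $\mathcal F_0$ be the union of $\mathcal N$ and $(Q_i)$. Let $q$ bound the depth of $\mathcal F_0$. List the weights of monomials of size at most $q$ as $w_1>\dots>w_L$. We construct definable families $\mathcal F_j\supseteq\mathcal N$ of profiles over $B$ with three properties.

1. Only monomials of size at most $q$ occur in members of $\mathcal F_j$.
2. If a difference of two members has weight among $w_1,\dots,w_j$, then it is spread.
3. Definable trees compute from $i$ and $\beta$ an index of a member $P$ with $P(\beta)=Q_i(\beta)$.

These hold for $j=0$. Given $\mathcal F_j$, put $w=w_{j+1}$. Call two members equivalent if their difference is $w$-pinned. By Lemma 4 this is a definable equivalence relation on indices. Choose definably a representative $\bar P$ of the class of each $P$, taking it in $\mathcal N$ whenever the class meets $\mathcal N$. Let $Y(P)$ be the set pinning $P-\bar P$ given by Lemma 4. Put
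$$\mathcal F_{j+1}=\mathcal N\ \cup\ \{\,\bar P+(P-\bar P)^\sigma\ :\ P\in\mathcal F_j,\ \sigma:Y(P)\to\mathbb R\,\}.$$
This family is definable because the sets $Y(P)$ have bounded size.

Property 1 follows from Lemma 2(c).

For property 3, first compute $P\in\mathcal F_j$. Then query $Y(P)$, and let $\sigma$ record the answers. The profile $\bar P+(P-\bar P)^\sigma$ agrees with $P$ at $\beta$.

For property 2, we first note that each member of $\mathcal F_{j+1}$ is a representative plus a profile of weight less than $w$. For the new members this is Lemma 3(a). If $P\in\mathcal N$, then $\bar P\in\mathcal N$, so $P-\bar P$ is zero or spread. It is also $w$-pinned, so its weight is less than $w$.

Two members with the same representative therefore differ by a profile of weight less than $w$. Now let $D$ be the difference of two distinct representatives. It is not $w$-pinned. If its weight exceeds $w$, it is spread by property 2 for $\mathcal F_j$. Otherwise its weight is $w$, and it is spread by definition. By Lemma 3(b), adding profiles of weight less than $w$ keeps it spread. This proves property 2.

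In $\mathcal F_L$ every nonzero difference is spread. Equality of profiles is definable by Lemma 2. Choose definably one index for each profile of $\mathcal F_L$ outside $\mathcal N$, and add these indices as new atoms, with ranks given by (F1). The result is a free system, and property 3 supplies $\kappa_i$. ∎

**Lemma 6 (compilation).** *Let $\vec u(\vec r,\Phi)$ be simple terms. Every free system has a free extension with a definable family of trees $(f_{\vec r})$ such that*
$$\vec u(\vec r,\Phi)=f_{\vec r}(\beta_\Phi)\quad\text{for all }\vec r,\Phi.$$
*The same identity holds over every elementary extension $\mathcal R^*$, with all definable data reinterpreted there.*

*Proof.* We use induction on terms. Variables and numerals need no queries. For a tuple or a definable function, extend the system once for each component and run the resulting trees in turn.

For $\Phi(\lambda z.\,u')$, the induction hypothesis gives trees $f'_{\vec r,z}$. Apply Lemma 5 to $Q_{\vec r}(\beta)(z)=f'_{\vec r,z}(\beta)$, and put $f_{\vec r}(\beta)=\beta(\kappa_{\vec r}(\beta))$. By (2),
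$$f_{\vec r}(\beta_\Phi)=\Phi\big(Q_{\vec r}(\beta_\Phi)\big)=\Phi(\lambda z.\,u').$$

This verification uses only (2) and the fact that $P_b$ queries atoms of lower rank. Each coordinate of (2) involves boundedly many values of $\beta$. So both facts are first-order statements, and they hold in $\mathcal R^*$ for arbitrary oracles. ∎

## 5. Realization

Fix a free system whose profiles have depth at most $q$. We show that every condition is realized by a polynomial functional.

A condition $\sigma$ *decides* $(b,z)$ if $P_b(\beta)(z)$ has the same value for all oracles $\beta\supseteq\sigma$. It *separates* $b$ and $b'$ if, for some $z$, it decides $(b,z)$ and $(b',z)$ with different values. Both properties persist under extension.

**Lemma 7.** *For each $n$ there is a polynomial $p_n$ with the following property. Let $S$ be a finite set of atoms of rank at most $n$, let $\sigma$ be a condition on atoms of rank less than $n$, and let $T\subseteq Z$ be finite. Put $k=|S|+|\sigma|+|T|$. Then $\sigma$ extends to a condition $\tau$ on atoms of rank less than $n$ such that:*

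- *$|\tau|\le p_n(k)$;*
- *$\tau$ separates any two distinct atoms of $S\cup\operatorname{dom}\tau$;*
- *$\tau$ decides $(b,z)$ for all $b\in S\cup\operatorname{dom}\tau$ and $z\in T$.*

*Proof.* For $n=0$ the profiles involved are distinct constants, so the empty condition works. Assume the lemma for $n$, with $p_n$ increasing, and take data for $n+1$. Let $G$ be the set of atoms of rank $n+1$ in $S$.

*Step 1: separate $G$.* For distinct $g,g'\in G$ we have $(P_g-P_{g'})^\sigma\ne0$, by (F2) and Lemma 3(b). So adding at most $2q$ atoms to $\sigma$ separates them. Do this for all pairs in turn. Then extend further to decide $(g,z)$ for all $g\in G$ and $z\in T$. At most $3qk^2$ atoms are added, all of rank at most $n$. We keep writing $\sigma$ for the current condition.

*Step 2: install switches.* Let $N\ge1$ be an integer to be fixed in Step 3, and put $M=2q(kN)^2+1$.

For $g\in G$, the profile $P_g$ is spread by (F2). By (F1) and the lexicographic order, its monomials of largest weight contain an atom of rank $n$. By Lemmas 3(b) and 2, whatever $\sigma$ is, $P_g^\sigma$ depends on some atom $h\notin\operatorname{dom}\sigma$ of rank $n$. So there are $z\in Z$ and oracles $\beta,\beta'\supseteq\sigma$, differing only at $h$, with
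$$P_g(\beta)(z)\ne P_g(\beta')(z).$$
Let $D$ be the set of atoms queried in these two computations. Then $h\in D$ and $|D|\le2q$. Add $\beta|_D$ to $\sigma$. We call this data a *switch* for $g$, with atom $h$, test $z$ and support $D$. Its two *positions* are $\beta(h)$ and $\beta'(h)$.

For every pair $(g,j)\in G\times\{1,\dots,N\}$, install $M$ switches one after another. All switch atoms are distinct, and they lie outside the condition built in Step 1.

Now select one switch for each pair, independently and uniformly. For two given pairs, the probability that the atom of the second selected switch lies in the support of the first is at most $2q/M$. Since $(kN)^2\cdot 2q/M<1$, there is a selection in which no selected atom lies in the support of another selected switch. Fix such a selection.

*Step 3: apply the induction hypothesis.* Let $S_1$ consist of the atoms of rank at most $n$ in $S\cup\operatorname{dom}\sigma$. Let $T_1$ consist of $T$ and the tests of the selected switches. Apply the lemma for $n$ to $S_1$, to $T_1$, and to the part of $\sigma$ of rank less than $n$. Call the result $\tau_1$, and put $S_2=S_1\cup\operatorname{dom}\tau_1$.

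All sizes so far are polynomial in $k$ and $N$. So $|S_2|\le p(k+N)$ for an increasing polynomial $p$ that depends only on $n$ and $q$. Choose $C\ge1$ such that $2^x>p(2x)$ for all $x\ge C$, and fix $N=k+C$. Then
$$2^N>|S_2|.$$

*Step 4: set the switches.* Start from the condition $\sigma\cup\tau_1$. Switch atoms have rank $n$, so changing their positions does not affect $\tau_1$.

Fix $g\in G$, and consider the $N$ tests of its selected switches. For each $b\in S_2$, the condition $\tau_1$ decides the values of $P_b$ at these tests. This gives at most $|S_2|$ vectors in $\mathbb R^N$.

By our selection, the value of $P_g$ at each of these tests is decided by the position of the corresponding switch, whatever the positions of the other selected switches. So the $2^N$ settings of the selected switches of $g$ give $2^N$ different vectors. Choose a setting whose vector is not that of any $b\in S_2$. Do this for each $g\in G$, and call the resulting condition $\tau$.

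The condition $\tau$ extends the original one, and $S\cup\operatorname{dom}\tau=G\cup S_2$. Pairs within $G$ are separated by Step 1, pairs within $S_2$ by Step 3, and mixed pairs by Step 4. Steps 1 and 3 give the required decisions on $T$. Finally $|\tau|\le|S_2|\le p(2k+C)$. ∎

**Proposition 8.** *For every condition $\sigma$ there is a polynomial $\Phi$ with $\beta_\Phi\supseteq\sigma$.*

*Proof.* Apply Lemma 7 with $n$ larger than all ranks and $S=T=\varnothing$. We obtain $\tau\supseteq\sigma$ that separates all atoms of its own domain. Let $z_{bb'}=z_{b'b}$ separate $b$ and $b'$, and let $v_{bb'}$ be the value that $\tau$ decides for $(b,z_{bb'})$. Then $v_{bb'}\neq v_{b'b}$. With $b,b'$ ranging over $\operatorname{dom}\tau$, put
$$\Phi(f)=\sum_b\tau(b)\prod_{b'\ne b}\frac{f(z_{bb'})-v_{b'b}}{v_{bb'}-v_{b'b}} .$$

We show $\beta_\Phi(b)=\tau(b)$ by induction on rank. By the induction hypothesis and (F1), the function $f=P_b(\beta_\Phi)$ satisfies $f(z_{bb'})=v_{bb'}$ for all $b'\ne b$. So the product indexed by $b$ equals $1$, and every other product has a zero factor. Hence $\beta_\Phi(b)=\Phi(f)=\tau(b)$. ∎

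## 6. Proof of Theorem A

Apply Lemma 1 and then Lemma 6 to obtain trees $f_{\vec r,\vec\nu}$ over a free system. Let $\psi(\vec r,\vec y)$ say:

> For some $\vec\nu$ there is a run of $f_{\vec r,\vec\nu}$ with output $\vec y$ in which equal queries receive equal answers.

The depth is bounded, so $\psi$ is a formula of the first-order language of $\mathcal R$.

If $\psi(\vec r,\vec y)$ holds in $\mathcal R$, the run defines a condition. Proposition 8 realizes it by a polynomial $\Phi$. Lemmas 6 and 1(a) then give polynomial programs $\vec x$ with $\vec t(\vec r,\vec x)=\vec y$.

Conversely, Lemmas 1(b) and 6 give:
$$\text{if }\vec t(\vec r,\vec x)=\vec y\text{ in a small model over }\mathcal R^*,\text{ then }\mathcal R^*\models\psi(\vec r,\vec y).\tag{3}$$
Every set-theoretic tuple lies in a small submodel over $\mathcal R$. So $\psi$ defines the set in the theorem.

In the effective case every step is an operation on formulas. Definable choice in the real field is given by explicit formulas. A bound on the sizes of the sets $Y_i$ in Lemma 4 is found by testing $0,1,2,\dots$ with Tarski's decision procedure. Hence $\psi$ is computable. ∎

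## 7. Proof of Theorem B

All four rules preserve validity. For (Ext), the premise says that $t$ and $s$ denote the same function in every environment satisfying $\varphi$. So the valid formulas form a consistent theory.

**Every valid formula is derivable.** We use Henkin's method [H50] together with (3). Let $\varphi$ be valid. Work with $2^{\aleph_0}$ variables of each type. A derivation uses only finitely many, so this is harmless.

Enumerate all triples of terms $t,s:A$ and $u:A\to\mathsf R$ in order type $2^{\aleph_0}$. To each triple attach the *witness formula*
$$t\vec w=s\vec w\ \to\ ut=us .$$
Choose the distinct variables $\vec w$ so that they do not occur in $\varphi$, in the triple, or in earlier witness formulas.

Introduce a first-order constant $c_v$ for each term $v:\mathsf R$. Let $\Sigma$ consist of:

- the elementary diagram of $\mathcal R$;
- $c_r=r$ for numerals, and $c_{\alpha(v_1,\dots,v_k)}=\alpha(c_{v_1},\dots,c_{v_k})$ for primitives;
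- $c_v=c_{v'}$ for βη-equal terms;
- the witness formulas and $\neg\varphi$, written with the constants $c_v$.

Suppose $\Sigma$ has a model $\mathcal R^*$, and write $\chi(v)$ for the value of $c_v$. Put $t\simeq s$ if $\chi(t\vec v)=\chi(s\vec v)$ for all terms $\vec v$. By the witness formulas, $t\simeq s$ implies $\chi(ut)=\chi(us)$ for all $u$. Taking $u=\lambda x.\,fx\vec v$ gives $ft\simeq fs$.

So terms modulo $\simeq$ form an extensional applicative structure, in which terms are evaluated by substitution. Through $\chi$ it is a small model over $\mathcal R^*$, and $\varphi$ fails in it.

Apply (3) to the tuple of terms compared in $\varphi$. Some tuple in $\mathcal R^*$ satisfies $\psi$ and violates the Boolean combination of inequalities that constitutes $\varphi$. By elementarity, so does some real tuple. By Theorem A, $\varphi$ is not valid, a contradiction.

So $\Sigma$ is inconsistent. By compactness, finitely many of the listed equations and witness formulas imply $\varphi$ for all real values of the constants $c_v$. Substituting $v$ for $c_v$ turns those equations into instances of (Conv). Hence (Arith) derives
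$$W_1\wedge\dots\wedge W_k\to\varphi$$
for some witness formulas $W_i$, listed in their order of enumeration.

Let $W_k$ be $t\vec w=s\vec w\to ut=us$, and let $\theta$ be $W_1\wedge\dots\wedge W_{k-1}\wedge\neg\varphi$. Propositional reasoning gives $\theta\to t\vec w=s\vec w$ and $\theta\to ut\ne us$. The variables $\vec w$ are not free in $\theta,t,s$, so (Ext) gives $\theta\to ut=us$. Thus $\neg\theta$ is derivable, which removes $W_k$. After $k$ such steps we have derived $\varphi$.

**No consistent theory contains an invalid formula.** Suppose a theory contains an invalid $\varphi$. By Theorem A, substituting suitable programs turns $\varphi$ into a false closed formula $\varphi'$. The theory contains $\varphi'$ by (Subst). It also contains the valid formula $\neg\varphi'$. So it is inconsistent.

This proves uniqueness. By Theorem A, the formula $|Ct-Cs|\le c$ is valid exactly when all its closed instances are true. So the metric of the theory is $d_{\rm ctx}$. The effective statements follow from Theorem A and Tarski's theorem. ∎

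## 8. Proof of Theorem C

We recall the distances of [DHP26, §§4.1, 5.1], using the numerical order on errors. Put $\mathcal Q_{\mathsf R}=[0,\infty]$. Let $\mathcal Q_{A\to B}$ consist of the maps $|A|\times\mathcal Q_A\to\mathcal Q_B$ that are monotone in the second argument, ordered pointwise.

Let $\varrho$ be $\rho$ or $\delta$. Its *carrier* $U$ consists of all set-theoretic elements for $\rho$, and of all programs for $\delta$. On the carrier, $\varrho(x,y)=|x-y|$ at type $\mathsf R$, and
$$\varrho(f,g)(x,a)=\sup\{\varrho(fx,gy)\vee\varrho(fx,fy)\ :\ y\in U,\ \varrho(x,y)\le a\}.\tag{4}$$
For $x\notin U$ the value is $0$. The ternary logical relation consists of the triples $(x,a,y)$ with $\varrho(x,y)\le a$. Clearly $\varrho(x,x)\le\varrho(x,y)$.

Write $\langle u\rangle$ for the pair $(u,\varrho(u,u))$. For $\rho$, part (b) below is the self-indistancy property of [DHP26]. For $\delta$ we derive it from Theorem A.

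**Lemma 9.** *Let $x,y$ and a full list of arguments $u_1,\dots,u_k$ lie in $U$.*

*(a) $\varrho(x,y)\langle u_1\rangle\cdots\langle u_k\rangle=|x\vec u-y\vec u|$.*

*(b) If $\varrho(x,y)\le\varrho(x,x)$, then $x=y$.*

*Proof.* We use induction on the type. Both parts are clear at $\mathsf R$. By (4) and part (b) for $u_1$,
$$\varrho(x,y)\langle u_1\rangle=\varrho(xu_1,yu_1)\vee\varrho(xu_1,xu_1)=\varrho(xu_1,yu_1).$$
Part (a) follows by induction. Under the hypothesis of (b), part (a) gives $x\vec u=y\vec u$ for all $\vec u$ in $U$. For $\rho$ this means $x=y$. For $\delta$ it implies $x=y$ by Theorem A. ∎

Define the canonical radius by
$$a^\varrho_{p,e}=\sup\{\varrho(p,y):y\in\mathsf T(p,e)\cap U\}.$$
We claim that
$$\{y\in U:\varrho(p,y)\le a^\varrho_{p,e}\}=\mathsf T(p,e)\cap U.\tag{5}$$
The inclusion $\supseteq$ is immediate. Suppose $y$ lies on the left. Suprema are pointwise, so Lemma 9(a) gives $|p\vec u-y\vec u|\le|e\vec u|$ for all $\vec u$ in $U$. For $\rho$ this is membership in the tube. For $\delta$, the element $y$ is a program, so Theorem A extends the inequality to all set-theoretic $\vec u$. This proves (5).

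Iterate (4), using (5) and the fact that each tube contains its centre. This gives
$$\varrho(t,s)(p_1,a^\varrho_{p_1,e_1})\cdots(p_k,a^\varrho_{p_k,e_k})=\sup\{\Delta(\vec y):y_i\in\mathsf T(p_i,e_i)\cap U\}.\tag{6}$$

The term
$$\operatorname{cl}_i(x)=\lambda\vec u.\ \max\big(p_i\vec u-|e_i\vec u|,\ \min(x\vec u,\ p_i\vec u+|e_i\vec u|)\big)$$
retracts $|A_i|$ onto $\mathsf T(p_i,e_i)$ and sends programs to programs. Put
$$v(\vec x)=\Delta(\operatorname{cl}_1(x_1),\dots,\operatorname{cl}_k(x_k)).$$
Item 4 of the theorem is the least $c$ for which $v(\vec x)\le c$ is derivable, or $\infty$ if there is none.

By (6), item 1 is the supremum of $v$ over all set-theoretic arguments. Items 2 and 3 are its supremum over programs. These suprema agree by Theorem A, and they equal item 4 by Theorem B.

Finally, replace the numerals of $v$ by real variables $\vec r$ and apply Theorem A. The supremum of a definable family of sets of reals is a definable function of $\vec r$. In the effective case, quantifier elimination computes it. ∎

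## 9. Limits of the results

**Loops.** The polynomial witnesses of Theorem A can fail once a single bounded loop is allowed. Put $H_i=\lambda y.[y<i]$ and
$$G_F=\lambda y.\,[\,F(H_i)=0\text{ for all integers }0\le i\le y+1\,].$$
Suppose $F(H_0)=0$ and $F$ reads only finitely many values of each argument.

- If $j$ is least with $F(H_j)\ne0$, then $G_F=H_{j-1}$.
- If there is no such $j$, then $G_F$ is the constant $1$, which $F$ cannot distinguish from $H_i$ for large $i$.

In both cases $F(G_F)=0$. Yet the indicator of the constant function $1$ satisfies $F(H_0)=0$ and $F(G_F)=1$.

**Other primitives.** With unrestricted sine and the other elementary functions, equivalence is already undecidable at first order [R68]. Our use of o-minimality in Lemmas 4 and 5 is essential to the proof. We do not know whether polynomial witnesses exist for arbitrary primitives.

**Complexity.** No elementary decision procedure exists. On pure terms the problem is βη-equality [F75], which is non-elementary [S79].

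## References

- [A54] W. Ackermann. *Solvable Cases of the Decision Problem.* North-Holland, 1954.
- [B88] V. Breazu-Tannen. Combining algebra and higher-order types. LICS 1988.
- [BS10] C. E. Brown, G. Smolka. Analytic tableaux for simple type theory and its first-order fragment. *Log. Methods Comput. Sci.* 6(2), 2010.
- [DGY19] U. Dal Lago, F. Gavazzo, A. Yoshimizu. Differential logical relations, part I: the simply-typed case. ICALP 2019.
- [DHP23] U. Dal Lago, N. Hoshino, P. Pistone. On the lattice of program metrics. FSCD 2023.
- [DHP26] U. Dal Lago, N. Hoshino, P. Pistone. On the metric nature of (differential) logical relations. arXiv:2603.01317, 2026.
- [vdD98] L. van den Dries. *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
- [DM94] L. van den Dries, C. Miller. On the real exponential field with restricted analytic functions. *Israel J. Math.* 85, 1994.
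- [F75] H. Friedman. Equality between functionals. *Logic Colloquium*, Lecture Notes in Math. 453, 1975.
- [H50] L. Henkin. Completeness in the theory of types. *J. Symbolic Logic* 15, 1950.
- [NS94] N. Nisan, M. Szegedy. On the degree of Boolean functions as real polynomials. *Comput. Complexity* 4, 1994.
- [NV15] P. C. Nguyễn, D. Van Horn. Relatively complete counterexamples for higher-order programs. PLDI 2015.
- [R68] D. Richardson. Some undecidable problems involving elementary functions of a real variable. *J. Symbolic Logic* 33, 1968.
- [S79] R. Statman. The typed λ-calculus is not elementary recursive. *Theoret. Comput. Sci.* 9, 1979.
- [S80] R. Statman. On the existence of closed terms in the typed λ-calculus I. In *To H. B. Curry*, Academic Press, 1980.
- [S82] R. Statman. Completeness, invariance and λ-definability. *J. Symbolic Logic* 47, 1982.
- [T51] A. Tarski. *A Decision Method for Elementary Algebra and Geometry.* University of California Press, 1951.
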